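\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,indentfirst,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Descent Statistics and the Four Record Statistics\\[5pt] on Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Ji found the generating function of permutations by valleys, exterior peaks, right double descents, left double ascents, left-to-right maxima and right-to-left maxima. We add the left-to-right minima and the right-to-left minima, and determine the joint distribution of all eight statistics. Its ordinary generating function is a rational expression in formal Laplace transforms of explicit functions. A discrete version of the formula also keeps track of the whole inverse descent set. It extends the $q$-analogue of Dong, Lin and Pan, with the inverse major index as the Mahonian statistic, and it yields a generating function left open by Jin. We also decide which record statistics admit an exponential formula like Ji's. The exponential generating function is differentially algebraic if and only if no two opposite kinds of records are counted. In particular, no context-free grammar generates the full polynomials.

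\section{Introduction}

This paper concerns the joint distribution of descent statistics and record statistics. Let $\Sn_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$. For $\sigma=\sigma_1\cdots\sigma_n\in\Sn_n$, put $\sigma_0=\sigma_{n+1}=0$. Call a letter $\sigma_i$, $i\in[n]$, a valley, a peak, a double descent or a double ascent according as
\[
\sigma_{i-1}>\sigma_i<\sigma_{i+1},\quad \sigma_{i-1}<\sigma_i>\sigma_{i+1},\quad
\sigma_{i-1}>\sigma_i>\sigma_{i+1},\quad \sigma_{i-1}<\sigma_i<\sigma_{i+1}.
\]
In \cite{Ji} these are the valleys, exterior peaks, right double descents and left double ascents. Their numbers are denoted by ${\rm V}(\sigma)$, ${\rm W}(\sigma)$, ${\rm rdd}(\sigma)$ and ${\rm lda}(\sigma)$.

A letter is a left-to-right maximum if it exceeds every letter before it, and the other three kinds of records are defined likewise. Their numbers ${\rm LRmax}$, ${\rm RLmax}$, ${\rm LRmin}$ and ${\rm RLmin}$ are Stirling statistics. We call the pairs $\{{\rm LRmax},{\rm RLmin}\}$ and $\{{\rm RLmax},{\rm LRmin}\}$ {\it opposite}.

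Throughout the paper we write
\[
p=u_1u_2=xy,\qquad d=u_3,\qquad a=u_4,\qquad a+d=x+y,
\]
and
\begin{equation}\label{SC}
S(s)=\frac{e^{xs}-e^{ys}}{x-y},\qquad C(s)=\frac{xe^{ys}-ye^{xs}}{x-y},\qquad F(s)=\frac{S(s)}{C(s)}.
\end{equation}
The distribution of the four descent statistics is classical.

\begin{thm}[Carlitz and Scoville \cite{CS}]\label{thm-CS} We have
\[
\sum_{n\ge1}\frac{t^n}{n!}\sum_{\sigma\in\Sn_n}u_1^{{\rm V}(\sigma)}u_2^{{\rm W}(\sigma)-1}u_3^{{\rm rdd}(\sigma)}u_4^{{\rm lda}(\sigma)}=F(t).
\]
\end{thm}

To bring in the records, let
\[
\wt(\sigma)=u_1^{{\rm V}(\sigma)}u_2^{{\rm W}(\sigma)-1}u_3^{{\rm rdd}(\sigma)}u_4^{{\rm lda}(\sigma)}
\alpha^{{\rm LRmax}(\sigma)-1}\beta^{{\rm RLmax}(\sigma)-1}\gamma^{{\rm LRmin}(\sigma)-1}\delta^{{\rm RLmin}(\sigma)-1},
\]
and, with ${\bf u}=(u_1,u_2,u_3,u_4)$, define
\begin{equation}
P_n=P_n({\bf u}|\alpha,\beta,\gamma,\delta)=\sum_{\sigma\in\Sn_{n+1}}\wt(\sigma).
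\end{equation}
For example, $P_0=1$, $P_1=\alpha\delta a+\beta\gamma d$ and
\[
P_2=\alpha^2\delta^2a^2+\beta^2\gamma^2d^2+\alpha\beta(\gamma+\delta)ad+\gamma\delta(\alpha+\beta)p.
\]
Ji settled the case $\gamma=\delta=1$ by means of Chen's grammatical calculus \cite{Chen}. Her theorem can be written as follows.

\begin{thm}[Ji {\cite[Theorem 1.4]{Ji}}]\label{thm-Ji} We have
\[
\sum_{n\ge0}P_n({\bf u}|\alpha,\beta,1,1)\frac{t^n}{n!}=e^{(\alpha a+\beta d)t}\,C(t)^{-\alpha-\beta}.
\]
\end{thm}

Dong, Lin and Pan \cite{DLP} added the inversion number to Theorem \ref{thm-Ji}. Xu and Zeng separated the maxima that are peaks from those that are not \cite{XZ1}, and found a continued fraction that also counts two vincular patterns \cite{XZ2}. These extensions all keep the same two record statistics.

Other pairs have been studied as well. Dumont and Kreweras \cite{DK} treated an opposite pair without descent statistics, and Sokal and Zeng \cite{SZ} combined such a pair with cycle statistics. Jin \cite{Jin} counted permutations by descents, inverse descents and two record statistics, and remarked that a third record statistic seemed to be beyond her approach. All four have been handled on restricted classes, such as the separable permutations \cite{CKZ}. We know of no earlier formula for all four on $\Sn_n$.

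Our main result is the generating function of $P_n$ with every parameter free. It involves the formal Laplace transform
\begin{equation}\label{laplace}
\Big\langle\sum_{n\ge0}f_ns^{c+n}\Big\rangle=\sum_{n\ge0}f_n\,\Gamma(c+n+1)\,t^{c+n}
\end{equation}
and the following functions of $s$:
\begin{equation}\label{functions}
\begin{aligned}
G&=(e^{-as}C)^{-\alpha}, & H&=(e^{-ds}C)^{-\beta},\\
A&=(e^{-as}S)^{\gamma-1}, & B&=(e^{-ds}S)^{\delta-1},\\
\widehat A&=A'-(\gamma-1)\beta d\,A, & \widehat B&=B'-(\delta-1)\alpha a\,B,\\
X&=\alpha G\int_0^s\frac{(a+pF)A}{G},\qquad & Y&=\beta H\int_0^s\frac{(d+pF)B}{H}.
\end{aligned}
\end{equation}
Each of these is a power of $s$ times a power series, and the integrals are taken term by term.

\begin{thm}\label{main} Let
\begin{gather}
K=\frac{\br{(A+X)H}}{\br{\widehat AH}},\qquad L=\frac{\br{G(B+Y)}}{\br{G\widehat B}},\label{KL}\\[3pt]
N=\frac{\br{(A+X)(B+Y)}-K\br{\widehat AY}-L\br{X\widehat B}}{\br{AB}}.\label{N}
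\end{gather}
Then
\begin{equation}\label{main-eq}
\sum_{n\ge0}P_nt^n
=\frac{\gamma\delta N+\gamma(\gamma-1)\beta d\,K+\delta(\delta-1)\alpha a\,L-(\gamma-1)(\delta-1)}{\gamma+\delta-1}.
\end{equation}
\end{thm}

The gamma functions and the nonintegral powers of $t$ cancel in each quotient. Thus $K$, $L$ and $N$ are formal power series in $t$ whose coefficients are rational in the parameters.

Theorem \ref{main} has a discrete version, Theorem \ref{thm-words}, which gives the joint distribution of the eight statistics and the descent set of $\sigma^{-1}$. One specialization supplies the generating function left open by Jin, with the fourth record statistic and the peaks included. Another counts the inverse major index, and reduces to the formula of Dong, Lin and Pan when $\gamma=\delta=1$.

It is natural to ask whether \eqref{main-eq} can be replaced by an exponential generating function in closed form, as in Theorem \ref{thm-Ji}. A series $f(t)$ is {\it differentially algebraic} if $t,f,f',f'',\ldots$ satisfy a nontrivial polynomial relation with coefficients independent of $t$. Every series built from exponentials, powers and integrals has this property. The next theorem answers the question for every choice of record statistics.

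\begin{thm}\label{dichotomy}
Set some of $\alpha,\beta,\gamma,\delta$ equal to $1$, and keep the others and $u_1,\ldots,u_4$ as indeterminates. Then $\sum_{n\ge0}P_nt^n/n!$ is differentially algebraic if and only if the variables kept include neither $\{\alpha,\delta\}$ nor $\{\beta,\gamma\}$. If they include one of these pairs, then no context-free grammar on finitely many variables generates the polynomials $P_n$.
\end{thm}

One of the differentially algebraic cases is $\alpha=\beta=1$. After taking complements, it is the case posed as an open problem in \cite[Section 5]{DLP}, and it has the following solution.

\begin{thm}\label{thm-min} We have
\[
\sum_{n\ge0}P_n({\bf u}|1,1,\gamma,\delta)\frac{s^n}{n!}=1+\gamma d\,I+\delta a\,J+\gamma\delta p\,IJ,
\]
where
\[
I=(e^{-ds}C)^{-\gamma}\int_0^s(e^{-ds}C)^{\gamma}(1+aF),\qquad
J=(e^{-as}C)^{-\delta}\int_0^s(e^{-as}C)^{\delta}(1+dF).
\]
\end{thm}

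The plan of the paper is the following. Section 2 describes the eight statistics in terms of slots. Section 3 proves Theorem \ref{main}. Section 4 derives several special generating functions, among them Theorems \ref{thm-Ji} and \ref{thm-min}. Section 5 gives the refinement by inverse descents and its consequences. Section 6 proves Theorem \ref{dichotomy}.

\section{Descent statistics, records and slots}

We use the encoding of Fran\c con and Viennot \cite{FV}, which also underlies \cite{XZ2}. To see all four kinds of records, we distinguish the slots at the two ends from the others.

\begin{defi}
Reveal the letters of a permutation in decreasing order. After each step, replace every maximal factor of hidden letters by a symbol $*$, called a {\bf slot}. If at least one slot remains, the resulting word is a {\bf stage}. A slot at the beginning or the end of a stage is its {\bf left slot} or {\bf right slot}, and the other slots are {\bf inner}. An end of a stage is {\bf open} if it is a slot, and {\bf closed} otherwise. The {\bf type} of a stage is $oo$, $co$, $oc$ or $cc$, where the first symbol describes the left end.
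\end{defi}

The first step produces one of $*\bullet *$, $\bullet\,*$, $*\,\bullet$ and $\bullet$, where $\bullet$ is the letter revealed. Every later step replaces one slot by one of these four words. Permutations correspond bijectively to the sequences of such moves that end with no slot.

Since ${\rm V}={\rm W}-1$, we may distribute $\wt(\sigma)$ over the letters. The largest letter has weight $1$. Any other letter receives $1$, $p$, $d$ or $a$ according as it is a valley, a peak, a double descent or a double ascent. It receives $\alpha$ if it is a left-to-right maximum, and $\beta$ if it is a right-to-left maximum. It receives $\gamma$ if it is a left-to-right minimum but not the first letter, and $\delta$ if it is a right-to-left minimum but not the last letter.

The letter being revealed is smaller than the visible letters and larger than the hidden ones. Apart from $\gamma$ and $\delta$, its weight is therefore given by the following table.
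\begin{equation}\label{table}
\begin{array}{l|cccc}
 & *\bullet * & \bullet\,* & *\,\bullet & \bullet\\ \hline
\text{inner slot} & p & d & a & 1\\
\text{left slot} & \alpha p & \alpha p & \alpha a & \alpha a\\
\text{right slot} & \beta p & \beta d & \beta p & \beta d
\end{array}
\end{equation}
The factor $\gamma$ occurs exactly when the left end was already closed and no slot remains to the left of $\bullet$. The factor $\delta$ occurs exactly when the right end was already closed and no slot remains to the right of $\bullet$. For example, the moves
\[
{*}6{*}\ \to\ {*}5{*}6{*}\ \to\ {*}5{*}6{*}4\ \to\ 35{*}6{*}4\ \to\ 35{*}624\ \to\ 351624
\]
have weights $\alpha p$, $\beta p$, $\alpha a$, $\delta$ and $\gamma\delta$.

The weight of a stage is the product of the weights of its letters. We mark inner slots by $z$, and put
\begin{gather*}
g(z)=\alpha(a+pz),\qquad h(z)=\beta(d+pz),\qquad D=\big(1+(a+d)z+pz^2\big)\frac{\partial}{\partial z},\\
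\mu(z)=(\gamma-1)(d+1/z),\qquad \nu(z)=(\delta-1)(a+1/z).
\end{gather*}
By \eqref{table}, the two moves that keep the left end open have total weight $g$, and so do the two moves that close it. The same holds for the right end with $h$.

\section{The derivation of Theorem \ref{main}}

We first obtain four functional equations, which contain three unknown series in $t$. We then find these series by a continuous form of the kernel method.

\subsection{The functional equations}

Let $f_{oo}(z)$, $f_{co}(z)$, $f_{oc}(z)$ and $f_{cc}(z)$ be the generating functions of the stages of the four types. Stages are taken up to the relative order of their letters, and $t$ marks every letter except the largest. Note that $f_{cc}(0)=0$. In this section we {\it define}
\begin{gather}
K=tf_{co}(0),\qquad L=tf_{oc}(0),\qquad M=tf_{cc}'(0),\label{def-KLM}\\
N=1+\beta d\,K+\alpha a\,L+(\gamma+\delta-1)M,\label{def-N}
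\end{gather}
and we shall prove \eqref{KL} and \eqref{N}.

\begin{lem}\label{lem-fe} We have
\begin{align}
f_{oo}&=1+t(D+g+h)f_{oo},\label{oo}\\
f_{co}&=1+t(D+\mu+h)f_{co}+tgf_{oo}-\big(\mu-(\gamma-1)\beta d\big)K,\label{co}\\
f_{oc}&=1+t(D+g+\nu)f_{oc}+thf_{oo}-\big(\nu-(\delta-1)\alpha a\big)L,\label{oc}\\
f_{cc}&=1+t(D+\mu+\nu)f_{cc}+thf_{co}+tgf_{oc}-N,\label{cc}
\end{align}
and
\begin{equation}\label{total}
\sum_{n\ge0}P_nt^n=1+\beta\gamma d\,K+\alpha\delta a\,L+\gamma\delta M.
\end{equation}
\end{lem}

\begin{proof}
The first step contributes $1$ to each of $f_{oo}$, $f_{co}$, $f_{oc}$ and $\sum P_nt^n$. Now consider a stage with $k$ inner slots. If $\gamma$ and $\delta$ are ignored, the moves in its inner slots turn $z^k$ into $Dz^k$.

Case 1: The type is $oo$. No factor $\gamma$ or $\delta$ occurs. The moves give $(D+g+h)z^k$ in type $oo$, $gz^k$ in type $co$ and $hz^k$ in type $oc$.

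Case 2: The type is $co$. If $k\ge1$, the moves $\bullet\,*$ and $\bullet$ in the first inner slot carry $\gamma$. We get $(D+\mu+h)z^k$ in type $co$ and $hz^k$ in type $cc$. If $k=0$, these two moves carry $\gamma$ in the right slot. We then get $h+(\gamma-1)\beta d$ in type $co$, $h-\beta d$ in type $cc$, and $\beta\gamma d$ for a complete permutation.

Case 3: The type is $oc$. This is the mirror image of Case 2.

Case 4: The type is $cc$. If $k\ge2$, we get $(D+\mu+\nu)z^k$. If $k=1$, we get $\gamma\delta$ for a complete permutation, and in type $cc$ we get
\[
pz^2+\gamma dz+\delta az=(D+\mu+\nu)z-(\gamma+\delta-1).
\]

Adding the contributions to each type gives the five equations.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From \eqref{SC} we have $S'=(a+d)S+C$ and $C'=-pS$, so that $F'=1+(a+d)F+pF^2$. Substitute $z=F(s)$. Then $D$ becomes differentiation in $s$, and the functions \eqref{functions} satisfy $G'=gG$, $H'=hH$ and
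\begin{equation}\label{ode}
A'=\mu A,\qquad X'=g(A+X),\qquad B'=\nu B,\qquad Y'=h(B+Y).
\end{equation}
Let
\[
\Phi=XYf_{oo}+AYf_{co}+XBf_{oc}+ABf_{cc}.
\]
By \eqref{ode}, its derivative in $s$ is
\begin{align*}
\Phi'={}&XY(D+g+h)f_{oo}+AY\big((D+\mu+h)f_{co}+gf_{oo}\big)\\
&+XB\big((D+g+\nu)f_{oc}+hf_{oo}\big)+AB\big((D+\mu+\nu)f_{cc}+hf_{co}+gf_{oc}\big).
\end{align*}
Hence \eqref{oo}--\eqref{cc} give
\begin{equation}\label{key}
\Phi-t\Phi'=(A+X)(B+Y)-K\widehat AY-LX\widehat B-NAB.
\end{equation}
Extend \eqref{laplace} linearly over power series in $t$. Since $\Gamma(c+1)=c\,\Gamma(c)$, we have $\br{\Phi-t\Phi'}=0$. Applying the transform to \eqref{key} therefore yields \eqref{N}.

The only property of $A,X,B,Y$ used here is \eqref{ode}. It remains true when $(B,Y)$ is replaced by $(0,H)$, and then \eqref{key} gives $\br{(A+X)H}=K\br{\widehat AH}$. Replacing $(A,X)$ by $(0,G)$ instead gives $\br{G(B+Y)}=L\br{G\widehat B}$. This proves \eqref{KL}. The three denominators are nonzero, since their leading terms are $\Gamma(\gamma)t^{\gamma-2}$, $\Gamma(\delta)t^{\delta-2}$ and $\Gamma(\gamma+\delta-1)t^{\gamma+\delta-2}$.

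Finally, eliminating $M$ between \eqref{def-N} and \eqref{total} gives \eqref{main-eq}. \qed

\section{The generating functions in special cases}

We first recover Theorem \ref{thm-Ji}. Let $\gamma,\delta\to1$ in Theorem \ref{main}. By \eqref{def-KLM}, the coefficients of $K$ and $L$ are polynomials, while $\br{\widehat AY}$ and $\br{X\widehat B}$ tend to $0$. In the limit $A=B=1$, $A+X=G$ and $B+Y=H$. Thus \eqref{main-eq} becomes $\sum P_nt^n=\br{GH}$, that is, $\sum P_ns^n/n!=GH$.

A stage of type $co$ with no inner slot is a permutation $\sigma$ followed by a slot, and its weight is $\wt(\sigma)$ at $\delta=1$. So a single quotient suffices for three record statistics.

\begin{thm}\label{three} We have
\[
\sum_{n\ge0}P_n({\bf u}|\alpha,\beta,\gamma,1)\,t^{n+1}=\frac{\br{(A+X)H}}{\br{\widehat AH}}.
\]
\end{thm}

When $p=ad$, the descent statistics contribute $a$ for each ascent and $d$ for each descent. Placing a new largest letter in front of a permutation then shows that
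\begin{equation}\label{shift}
P_{n+1}({\bf u}|0,\beta,\gamma,1)=\beta\gamma d\,P_n({\bf u}|1,\beta,\gamma,1)\qquad(p=ad).
\end{equation}

For the four record statistics alone, set $a=d=p=1$. Then $A=s^{\gamma-1}$ and $G=(1-s)^{-\alpha}$, and \eqref{ode} gives
\[
X=\alpha\sum_{n\ge1}\frac{(\alpha+\gamma)_{n-1}}{(\gamma)_n}s^{n+\gamma-1},
\]
where $(c)_n=c(c+1)\cdots(c+n-1)$. The functions $B,H,Y$ are obtained by writing $\beta,\delta$ for $\alpha,\gamma$. With $\Omega(\beta,\gamma)=\sum_n(\beta)_n(\gamma)_nt^n/n!$, Theorem \ref{three} at $\alpha=0$ reads
\[
\sum_{n\ge0}t^n\sum_{\sigma\in\Sn_n}\beta^{{\rm RLmax}(\sigma)}\gamma^{{\rm LRmin}(\sigma)}
=\frac{\Omega(\beta,\gamma)}{\Omega(\beta-1,\gamma-1)-(\beta-1)(\gamma-1)t\,\Omega(\beta,\gamma)},
\]
which is a form of the result of Dumont and Kreweras \cite{DK}.

The proof in Section 3 allows four more parameters.

\begin{thm}\label{refined}
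In $\wt(\sigma)$, replace $a$ by $a_0$ for a double ascent in the first position, and by $a_1$ for any other double ascent that is a left-to-right maximum. Replace $d$ by $d_0$ for a double descent in the last position, and by $d_1$ for any other double descent that is a right-to-left maximum. Then Theorem \ref{main} holds with $a_0,d_0$ in place of $a,d$ in \eqref{main-eq}, with $A$ and $B$ unchanged, and with
\begin{align*}
G&=e^{\alpha a_1s}C^{-\alpha}, & \widehat A&=A'-(\gamma-1)\beta d_1A, & X&=\alpha G\int_0^s\frac{(a_0+pF)A}{G},\\
H&=e^{\beta d_1s}C^{-\beta}, & \widehat B&=B'-(\delta-1)\alpha a_1B, & Y&=\beta H\int_0^s\frac{(d_0+pF)B}{H}.
\end{align*}
\end{thm}

\begin{proof}
The moves in the left slot now have total weight $g_1=\alpha(a_1+pz)$ if the end stays open, and $g_0=\alpha(a_0+pz)$ if it closes. The right slot is similar. The coefficients of $K$ and $L$ contain $d_1,a_1$ in \eqref{co} and \eqref{oc}, and $d_0,a_0$ in \eqref{def-N} and \eqref{total}. The new functions satisfy $G'=g_1G$, $X'=g_1X+g_0A$ and the mirror equations. So \eqref{key} and its two variants still hold.
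\end{proof}

The case $\gamma=\delta=1$, $a_0=a_1$, $d_0=d_1$ gives the refinement of Xu and Zeng \cite{XZ1}. The variables $a_0$ and $d_0$ detect an initial ascent and a final descent, so every variant of peaks, double ascents and double descents in \cite[Section 2]{Ji} is covered. Taking $a=d=a_1=d_1=0$ and $p=1$ gives $S=\sin s$ and $C=\cos s$. Theorem \ref{refined} then gives the joint distribution of the four record statistics on down-up and up-down permutations. The pair of maxima and the pair of minima were treated by Han, Kitaev and Zhang \cite{HKZ}.

\begin{proof}[Proof of Theorem \ref{thm-min}]
Let $\alpha=\beta=1$. Define $I$ and $J$ as the series $\sum_nP_ns^{n+1}/(n+1)!$ at $\delta=1$ and at $\gamma=1$, respectively. Write $\sigma=\sigma'\,1\,\sigma''$. The letter $1$ contributes $\gamma d$ if only $\sigma'$ is nonempty, $\delta a$ if only $\sigma''$ is nonempty, and $\gamma\delta p$ if both are. Here we attach $p$ to the valleys. This gives the stated expression in $I$ and $J$.

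At $\delta=1$ we have $J=F$ by Theorem \ref{thm-CS}, and the expression becomes
\[
I'=1+aF+\gamma(d+pF)I,\qquad I(0)=0.
\]
Solving this linear equation gives $I$. The formula for $J$ follows by reversal.
\end{proof}

\section{The refinement by inverse descents}

The standardization of a word on $[m]$ is the permutation with the same relative order, where equal letters are taken to increase from left to right. Give a word the weight of its standardization times $w_j$ for each occurrence of the letter $j$. The total weight of the nonempty words on $[m]$ is
\begin{equation}\label{qsym}
Q_m(w_1,\ldots,w_m)=\sum_{n\ge1}\sum_{\sigma\in\Sn_n}\wt(\sigma)\,\mathcal F_{n,{\rm Des}(\sigma^{-1})}(w_1,\ldots,w_m),
\end{equation}
where ${\rm Des}$ is the descent set and $\mathcal F$ denotes the fundamental quasisymmetric function \cite[Section 7.19]{Stanley}. The functions $\mathcal F$ of degree $n$ are linearly independent when $m\ge n$. So the series $Q_m$ determine the joint distribution of the eight statistics and ${\rm Des}(\sigma^{-1})$.

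\subsection{The formula for words}

Put
\begin{gather*}
\phi_j(z)=\frac{z+w_j(1+dz)}{1-w_j(a+pz)},\qquad c_j=\frac{\delta w_j}{1-\delta aw_j},\\
\Delta_j=(1-aw_j)(1+dw_j)+pw_j^2,\qquad \rho_j=\gamma-\frac{(\gamma-1)(\delta-1)}{\delta\Delta_j}.
\end{gather*}
Fix $i\in[m]$ and $r\in\{1,2,3\}$. Set $A_{i-1}=B_{i-1}=0$ and
\begin{equation}\label{initial}
(z_i,A_i,X_i,B_i,Y_i)=\begin{cases}(0,1,0,0,1),& r=1,\\ (c_i,0,1,1,0),& r=2,\\ (c_i,1,0,1,0),& r=3.\end{cases}
\end{equation}
For $j>i$, let $z_j=\phi_j(z_{j-1})$ and
\begin{equation}\label{discrete}
\begin{aligned}
A_j&=\frac{z_{j-1}+\gamma w_j(1+dz_{j-1})}{z_{j-1}+w_j(1+dz_{j-1})}A_{j-1},\quad &
X_j&=\frac{X_{j-1}+w_jg(z_{j-1})A_{j-1}}{1-w_jg(z_{j-1})},\\[3pt]
B_j&=\frac{z_j-w_j(1+az_j)}{z_j-\delta w_j(1+az_j)}B_{j-1}, &
Y_j&=Y_{j-1}+w_{j-1}h(z_{j-1})(Y_{j-1}+B_{j-1}).
\end{aligned}
\end{equation}
These sequences are explicit. Indeed, $(1-w_j(a+pz))(1+x\phi_j(z))=(1+xz)(1+(x-a)w_j)$, and likewise for $y$. Hence
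\begin{equation}\label{zj}
\frac{1+xz_j}{1+yz_j}=\frac{1+xz_i}{1+yz_i}\prod_{k=i+1}^j\frac{1+(x-a)w_k}{1+(y-a)w_k}.
\end{equation}
Thus $A_j$ and $B_j$ are products, and $X_j$ and $Y_j$ are single sums of products.

For each $r$, define lower triangular $m\times m$ matrices ${\bf E}_r,{\bf U}_r,{\bf V}_r,{\bf W}_r$, whose $i$-th columns are formed from the sequences attached to $(i,r)$. Omitting $r$, their entries for $j\ge i$ are
\begin{align*}
{\bf E}_{ji}&=w_j(X_jY_j+A_{j-1}Y_j+X_jB_j),\\
{\bf U}_{ji}&=\frac{(A_j-A_{j-1})Y_j}{\beta\gamma dw_j}-A_{j-1}Y_j+\frac{A_j(Y_j+B_j)}{\gamma},\\
{\bf V}_{ji}&=\frac{X_j(B_j-B_{j-1})}{\alpha\delta aw_j}-X_jB_j+\frac{(X_j+A_{j-1})B_{j-1}}{\delta},\\
{\bf W}_{ji}&=\rho_jA_{j-1}B_j/\gamma\quad(j>i),\qquad {\bf W}_{ii}=A_iB_i/\gamma.
\end{align*}

\begin{thm}\label{thm-words} Let
\begin{equation}\label{words-eq}
{\bf K}={\bf E}_1{\bf U}_1^{-1},\qquad {\bf L}={\bf E}_2{\bf V}_2^{-1},\qquad
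{\bf M}=({\bf E}_3-{\bf K}{\bf U}_3-{\bf L}{\bf V}_3){\bf W}_3^{-1}.
\end{equation}
Consider the words of length at least two with largest letter $j$ and smallest letter $i$. Then ${\bf K}_{ji}$, ${\bf L}_{ji}$ and ${\bf M}_{ji}$ are the total weights of those in which the leftmost $i$ is the last letter, the first letter, and neither of these, respectively. In particular,
\[
Q_m=\sum_{j=1}^mw_j+\sum_{1\le i\le j\le m}({\bf K}+{\bf L}+{\bf M})_{ji}.
\]
\end{thm}

\begin{proof}
Define ${\bf K},{\bf L},{\bf M}$ by their combinatorial descriptions. We shall show that
\begin{equation}\label{matrix}
{\bf E}_r={\bf K}{\bf U}_r+{\bf L}{\bf V}_r+{\bf M}{\bf W}_r\qquad(r=1,2,3).
\end{equation}
This implies \eqref{words-eq}, because ${\bf V}_1={\bf W}_1={\bf U}_2={\bf W}_2=0$ and the diagonal entries of ${\bf U}_1,{\bf V}_2,{\bf W}_3$ are nonzero. No entry depends on $m$, so it suffices to check row $m$.

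Take the words with largest letter $m$, and reveal the letters in decreasing order, equal letters from right to left. The weights of Section 2 apply. At {\it time $j$}, all letters greater than $j$ are visible, and so is the rightmost $j$ if no greater letter follows it. Let $f_{oo},\ldots,f_{cc}$ count the stages at time $j$. Let $\tilde f_{oo},\ldots,\tilde f_{cc}$ count the stages in which exactly the letters $\ge j$ are visible. At time $m$ we have $f_{oo}=f_{co}=f_{oc}=w_m$ and $f_{cc}=0$. We drop the index $j$ from $w,\phi,c,\Delta,\rho$.

\medskip
{\it Step 1: Filling the inner slots.} The copies of $j$ hidden at time $j$ may lie in the inner slots and the left slot, without further restriction. A {\it filling} of a slot is a nonempty word in $j$ and $*$ with no two adjacent slots.

Ignore $\gamma$ and $\delta$ at first. Splitting at the rightmost $j$ shows that the generating function of the fillings of an inner slot is the solution of
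\[
\phi=z+w(1+a\phi+dz+pz\phi),
\]
namely $\phi=\phi_j(z)$. In the same way, the fillings that begin with $*$ and those that end with $*$ are counted by
\[
\chi=\frac{z}{1-w(a+pz)}\qquad\text{and}\qquad\psi=\phi-w(1+a\phi)=\Delta\chi.
\]
Put
\[
\kappa=\frac{z+\gamma w(1+dz)}{z+w(1+dz)},\qquad\lambda=\frac{\psi}{\phi-\delta w(1+a\phi)}.
\]
Now consider $k$ inner slots. If only the left end is closed and $k\ge1$, a factor $\gamma$ occurs exactly when the first filling begins with $j$. Since $\chi+\gamma(\phi-\chi)=\kappa\phi$, the total weight is $\kappa\phi^k$.

If only the right end is closed, let $\theta_k$ be the total weight. According as the last filling ends with $*$ or with $j$, we find
\[
\theta_k=\psi\phi^{k-1}+\delta w(\theta_{k-1}+a\theta_k),\qquad\theta_0=1.
\]
Thus $\theta_k=\lambda(\phi^k-c^k)+c^k$. The last term counts the outcomes in which no inner slot survives.

If both ends are closed, let $\eta_k$ be the total weight, complete words included. The same argument gives
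\begin{align*}
\eta_k&=\kappa\psi\phi^{k-1}+\delta w(\eta_{k-1}+a\eta_k)\qquad(k\ge2),\\
\eta_1&=\kappa\phi+(\delta-1)w\gamma+wa(\delta\eta_1-\kappa\phi).
\end{align*}
For $\eta_1$ we used that the fillings ending with $*$ have weight $\kappa\phi-w(\gamma+a\kappa\phi)$. The solution is
\[
\eta_k=\kappa\lambda\phi^k+\Big(\gamma-\kappa\lambda+\frac{\kappa-\gamma}{\delta}\Big)c^k.
\]
We have $\kappa-\gamma=-(\gamma-1)\chi/\phi$ and $\delta-1/\lambda=(\delta-1)\phi/\psi$. Together with $\psi=\Delta\chi$, these give $\kappa-(\kappa-\gamma)/(\delta\lambda)=\rho$. Hence
\[
\eta_k=\kappa\lambda\phi^k-\rho\lambda c^k+\gamma c^k,
\]
where the last term counts the complete words.

\medskip
{\it Step 2: The recurrences.} The fillings of the left slot that keep the end open have total weight $1/(1-wg)$, provided some slot survives to their right. Otherwise their total weight $\omega$ satisfies $\omega=1+\alpha\delta aw\,\omega+\alpha pzw/(1-wg)$, so that
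\[
\omega=\frac{\pi}{1-wg},\qquad\text{where}\quad \pi=\frac{1-\alpha aw}{1-\alpha\delta aw}.
\]
One further copy of $j$ may then close the left end. If this completes the word, that copy has weight $\alpha\delta aw$. With Step 1, we obtain
\begin{equation}\label{LM}
{\bf L}_{mj}=\frac{\alpha\delta aw}{1-\alpha\delta aw}f_{oc}(c),\qquad {\bf M}_{mj}=\gamma f_{cc}(c),
\end{equation}
and
\begin{equation}\label{sweep}
\begin{aligned}
\tilde f_{oo}&=f_{oo}(\phi)/(1-wg),\\
\tilde f_{co}&=\kappa f_{co}(\phi)-(\kappa-1)f_{co}(0)+wg\tilde f_{oo},\\
\tilde f_{oc}&=\big(\lambda f_{oc}(\phi)-(\lambda-\pi)f_{oc}(c)\big)/(1-wg),\\
\tilde f_{cc}&=\kappa\lambda f_{cc}(\phi)-\rho\lambda f_{cc}(c)+wg\tilde f_{oc}-{\bf L}_{mj}/\delta.
\end{aligned}
\end{equation}
For $j<m$, write $\tilde f^+$ for the series $\tilde f$ belonging to the letter $j+1$. Time $j$ is reached from those stages by at most one move, made in the right slot. As in Lemma \ref{lem-fe}, we get ${\bf K}_{mj}=\beta\gamma dw\tilde f^+_{co}(0)$ and
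\begin{equation}\label{half}
\begin{aligned}
f_{oo}&=(1+wh)\tilde f^+_{oo},\qquad & f_{co}&=(1+wh)\tilde f^+_{co}+(\gamma-1){\bf K}_{mj}/\gamma,\\
f_{oc}&=\tilde f^+_{oc}+wh\tilde f^+_{oo}, & f_{cc}&=\tilde f^+_{cc}+wh\tilde f^+_{co}-{\bf K}_{mj}/\gamma.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{fco0}
f_{co}(0)=\Big(1+\frac1{\beta\gamma dw}\Big){\bf K}_{mj}\qquad(j<m).
\end{equation}

\medskip
{\it Step 3: Telescoping.} Fix $i$ and $r$. Using the series belonging to the letter $j$, put
\begin{align*}
\Phi_j&=\big(X_jY_jf_{oo}+A_jY_jf_{co}+X_jB_jf_{oc}+A_jB_jf_{cc}\big)\big|_{z=z_j}\qquad(j\ge i),\\
\tilde\Phi_j&=\big(X_{j-1}Y_j\tilde f_{oo}+A_{j-1}Y_j\tilde f_{co}+X_{j-1}B_{j-1}\tilde f_{oc}+A_{j-1}B_{j-1}\tilde f_{cc}\big)\big|_{z=z_{j-1}}\qquad(j>i),
\end{align*}
and $\tilde\Phi_i=0$. These substitutions are legitimate, since the $f$'s and $\tilde f$'s are power series in the $w$'s with coefficients polynomial in $z$.

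For $j>i$, at $z=z_{j-1}$ we have $\phi=z_j$, $A_j=\kappa A_{j-1}$ and $B_j=\lambda B_{j-1}$. Hence \eqref{discrete}, \eqref{LM} and \eqref{sweep} give
\begin{equation}\label{tel1}
\Phi_j-\tilde\Phi_j=(A_j-A_{j-1})Y_jf_{co}(0)+{\bf L}_{mj}{\bf V}_{ji}+{\bf M}_{mj}{\bf W}_{ji}.
\end{equation}
This also holds for $j=i$. Indeed, by \eqref{initial} and \eqref{LM}, both sides are then $f_{co}(0)$, $f_{oc}(c)$ or $f_{cc}(c)$ for $r=1,2,3$, respectively. For $i\le j<m$, \eqref{discrete} and \eqref{half} give
\begin{equation}\label{tel2}
\tilde\Phi_{j+1}-\Phi_j={\bf K}_{mj}A_j\big(B_j-(\gamma-1)Y_j\big)/\gamma.
\end{equation}
Add \eqref{tel1} and \eqref{tel2} over all $j$, and use \eqref{fco0} and ${\bf K}_{mm}=0$. The result is
\[
\Phi_m-w_m(A_m-A_{m-1})Y_m=\sum_{j=i}^m\big({\bf K}_{mj}{\bf U}_{ji}+{\bf L}_{mj}{\bf V}_{ji}+{\bf M}_{mj}{\bf W}_{ji}\big).
\]
Since $\Phi_m=w_m(X_mY_m+A_mY_m+X_mB_m)$, the left side is ${\bf E}_{mi}$. This proves \eqref{matrix}.
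\end{proof}

\subsection{Some consequences}

Let ${\rm ides}(\sigma)$ and ${\rm imaj}(\sigma)$ be the number and the sum of the elements of ${\rm Des}(\sigma^{-1})$. The principal specialization of \eqref{qsym} is
\begin{equation}\label{principal}
\sum_{n\ge1}\frac{t^n\sum_{\sigma\in\Sn_n}\wt(\sigma)v^{{\rm ides}(\sigma)}q^{{\rm imaj}(\sigma)}}{(1-v)(1-vq)\cdots(1-vq^n)}
=\sum_{m\ge1}v^{m-1}Q_m(tq^{m-1},\ldots,tq,t).
\end{equation}
Thus Theorem \ref{thm-words} provides a $q$-analogue of Theorem \ref{main}.

When $q=1$, all the $w_j$ equal $t$, and every matrix entry depends only on $j-i$. Such matrices multiply like power series. The right side of \eqref{principal} becomes $(1-v)^{-2}\big(t+\sum_k({\bf K}+{\bf L}+{\bf M})_{k+1,1}v^k\big)$, and we arrive at the following formula.

\begin{thm}\label{thm-ides}
Set $w_j=t$ for all $j$. Let $E_r=\sum_{k\ge0}({\bf E}_r)_{k+1,1}v^k$, and define $U_r,V_r,W_r$ likewise. Then
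\[
\sum_{n\ge1}\frac{t^n}{(1-v)^{n-1}}\sum_{\sigma\in\Sn_n}\wt(\sigma)v^{{\rm ides}(\sigma)}
=t+\frac{E_3}{W_3}+\frac{E_1}{U_1}\Big(1-\frac{U_3}{W_3}\Big)+\frac{E_2}{V_2}\Big(1-\frac{V_3}{W_3}\Big).
\]
\end{thm}

The case $a=\delta=1$, $p=d$ is the distribution of $({\rm des},{\rm ides},{\rm LRmax},{\rm RLmax},{\rm LRmin})$ that was left open in \cite{Jin}.

Next let $\gamma=\delta=1$ and $r=3$. Then $A_j=B_j=1$ for $j\ge i$, and ${\bf U}_{ji}={\bf V}_{ji}={\bf W}_{ji}=1$ for $j>i$. Take the entry $(m,1)$ of \eqref{matrix} and put $w_1=0$. We find that the words on $\{2,\ldots,m\}$ containing $m$ have total weight
\[
w_m(1+X_m)(1+Y_m)=w_m\prod_{j=2}^m\frac{1+w_{j-1}h(z_{j-1})}{1-w_jg(z_{j-1})}.
\]
Setting $w_{m-k}=(1-q)q^kt$ and letting $m\to\infty$ gives, for $\gamma=\delta=1$,
\[
\sum_{n\ge0}\frac{t^n}{[n]_q!}\sum_{\sigma\in\Sn_{n+1}}\wt(\sigma)q^{{\rm imaj}(\sigma)}
=\prod_{k\ge1}\frac{1+(1-q)q^kt\,h(F_q(q^kt))}{1-(1-q)q^{k-1}t\,g(F_q(q^kt))}.
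\]
Here $[n]_q!=\prod_{k=1}^n(1-q^k)/(1-q)$, and by \eqref{zj} the series $F_q$ is given by
\[
\frac{1+xF_q(t)}{1+yF_q(t)}=\prod_{k\ge0}\frac{1+(x-a)(1-q)q^kt}{1+(y-a)(1-q)q^kt}.
\]
This is the theorem of Dong, Lin and Pan \cite{DLP}, with all products written in base $q$. Indeed, Foata's second fundamental transformation, applied to $\sigma^{-1}$, turns ${\rm imaj}$ into the inversion number and preserves ${\rm Des}$, ${\rm LRmax}$ and ${\rm RLmax}$ \cite{BW,FS}. For general $\gamma$ and $\delta$ the two Mahonian statistics are not interchangeable, as $\sigma=132$ shows, and we do not obtain a formula for the inversion number in that generality.

\section{The exponential generating function of $P_n$}

This section proves Theorem \ref{dichotomy}. Write $\mathcal P(t)=\sum_nP_nt^n/n!$. We use two observations. First, reversal exchanges $(\alpha,\gamma,a)$ with $(\beta,\delta,d)$. Second, if $\mathcal P$ is differentially algebraic, it remains so when a parameter $u$ is given a value $u_0\in\mathbb C$. To see this, note that by linear algebra the relation can be chosen with coefficients polynomial in the parameters. We may then divide it by the highest possible power of $u-u_0$ before substituting.

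\subsection{The differentially algebraic cases}

By these observations, it suffices to treat $\gamma=\delta=1$, $\alpha=\beta=1$ and $\beta=\delta=1$. The first two cases follow from Theorems \ref{thm-Ji} and \ref{thm-min}.

Let $\beta=\delta=1$, and attach $p$ to the valleys. Let $\mathcal P_\infty$ be defined like $\mathcal P$, but with $+\infty$ instead of $0$ placed after the last letter. Write a permutation of length at least two as $\sigma'e\,\sigma''$, where $e$ is the later of its smallest and largest letters. The prefix $\sigma'$ is counted by $\mathcal P_\infty$ if $e$ is the largest letter, and by $\mathcal P$ otherwise. The suffix $\sigma''$ contains no left-to-right record. It is counted by Theorem \ref{thm-CS}, or by Theorem \ref{thm-Ji} with $\{\alpha,\beta\}=\{0,1\}$. Hence
\[
\mathcal P'=\alpha\frac{e^{dt}}{C}\mathcal P_\infty+\gamma(d+pF)\mathcal P,\qquad
\mathcal P_\infty'=\alpha(a+pF)\mathcal P_\infty+\gamma p\frac{e^{at}}{C}\mathcal P.
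\]
All derivatives of $\mathcal P$ therefore lie in the field generated by $\mathcal P$, $\mathcal P_\infty$ and finitely many exponentials. So $\mathcal P$ is differentially algebraic.

\subsection{Opposite pairs}

We need the following classical result.

\begin{thm}[Ostrowski \cite{Ost}, see also \cite{Wad}]\label{ostrowski}
Let $\lambda_1<\lambda_2<\cdots$ be real numbers tending to infinity, and let $e_k\ne0$. If the Dirichlet series $\sum_ke_k\exp(-\lambda_ks)$ converges in a half-plane and is differentially algebraic, then the $\lambda_k$ span a finite-dimensional vector space over $\mathbb Q$.
\end{thm}

By reversal we may assume that $\beta$ and $\gamma$ are kept. It is enough to find one number $\xi$ for which $\mathcal P$ is not differentially algebraic at
\[
\alpha=\delta=1,\qquad\beta=\gamma=2,\qquad a=1,\qquad d=p=\xi.
\]
Let $0<|\xi|<1/20$. We shall expand $\mathcal P$ as a Dirichlet series.

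\medskip
{\it Step 1: A meromorphic function.} By \eqref{shift} and Theorem \ref{three} at $\alpha=0$,
\begin{equation}\label{ratio}
1+\xi t+4\xi^2\sum_{n\ge0}P_nt^{n+2}=\frac{\br{(\widehat A+\xi A)H}}{\br{\widehat AH}}.
\end{equation}
Here $\{x,y\}=\{1,\xi\}$. With $\zeta=e^{(1-\xi)s}$, we have
\[
A=\frac{1-\zeta^{-1}}{1-\xi},\qquad\widehat A=\frac{(1+\xi)\zeta^{-1}-2\xi}{1-\xi},\qquad H=\frac{(1-\xi)^2}{(1-\xi\zeta)^2}.
\]
Near $s=0$ it follows that
\[
(\widehat A+\xi A)H=(1-\xi)\sum_{k\ge0}\xi^k\zeta^{k-1},\qquad \widehat AH=(1-\xi)\sum_{k\ge0}b_k\zeta^{k-1},
\]
where $b_k=\xi^k(1+\xi-(1-\xi)k)\ne0$. Put $(1-\xi)t=1/(\ell-1)$, so that $\br{\zeta^{k-1}}=(\ell-1)/(\ell-k)$. Define the meromorphic functions
\[
\Theta(\ell)=1+\sum_{k\ge1}\frac{\xi^k\ell}{\ell-k},\qquad \Psi(\ell)=b_0+\sum_{k\ge1}\frac{b_k\ell}{\ell-k}.
\]
The form of $b_k$ shows that
\begin{equation}\label{PsiTheta}
\Psi=\big(1+\xi-(1-\xi)\ell\big)\Theta+\ell.
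\end{equation}
For $k\ge1$, let $\mathcal D_k$ be the disc $|\ell-k|<1/2$. Outside $\mathcal D_k$ we have $|\ell/(\ell-k)|\le1+2k$. Moreover,
\begin{equation}\label{bound}
\sum_{k\ge1}(1+2k)|b_k|\le\sum_{k\ge1}2k(1+2k)20^{-k}<0.4,\qquad |b_0-1|<0.05.
\end{equation}
Thus $|\Psi|>1/2$ outside the discs. In that region, the identity
\[
\frac1{\ell-k}=\sum_{j=0}^{n-1}\frac{(k-1)^j}{(\ell-1)^{j+1}}+\frac{(k-1)^n}{(\ell-1)^n(\ell-k)}
\]
gives uniform asymptotic expansions of $\Theta$ and $\Psi$ in powers of $1/(\ell-1)$ as $\ell\to\infty$. The resulting expansion of $\Theta/\Psi$ is the series \eqref{ratio}.

\medskip
{\it Step 2: Its poles.} By \eqref{bound} and Rouch\'e's theorem, $(\ell-k)\Psi$ has exactly one zero $\ell_k$ in $\mathcal D_k$. This remains true at $\xi=0$. The zero is simple, so it is holomorphic in $\xi$ for $|\xi|<1/20$, and it is real for real $\xi$. Let $\Psi_k=\Psi-b_k\ell/(\ell-k)$. Then $1/2<|\Psi_k|<3/2$ on $\mathcal D_k$, and
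\begin{equation}\label{lk}
\ell_k-k=-\frac{b_k\ell_k}{\Psi_k(\ell_k)}.
\end{equation}
For fixed $\xi\ne0$, this difference is nonzero and is $O(k^2|\xi|^k)$ as $k\to\infty$.

The singularities of $\Theta/\Psi$ at the integers are removable. By \eqref{PsiTheta}, the numbers $\Theta(\ell_k)$ are nonzero and bounded. So the poles of $\Theta/\Psi$ are exactly the $\ell_k$, with residues
\[
r_k=\frac{(\ell_k-k)\Theta(\ell_k)}{\Psi_k(\ell_k)+(\ell_k-k)\Psi_k'(\ell_k)+b_k}\ne0.
\]
Cauchy's estimate bounds $\Psi_k'(\ell_k)$, and hence $r_k=O(k^2|\xi|^k)$.

Integrate $(\ell-1)^{n+1}\Theta/\Psi$ over the circle $|\ell|=m+1/2$, and let the integer $m$ tend to infinity. By Step 1 and the residue theorem,
\[
\frac{4\xi^2P_n}{(1-\xi)^{n+2}}=\sum_{k\ge1}r_k(\ell_k-1)^{n+1}.
\]
For $0<\xi<1/20$ it follows that, near $t=0$,
\begin{equation}\label{dirichlet}
\mathcal P(t)=\frac{(1-\xi)^2}{4\xi^2}\sum_{k\ge1}r_k(\ell_k-1)\,e^{(1-\xi)(\ell_k-1)t}.
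\end{equation}
The series converges absolutely for ${\rm Re}\,t<1$, and none of its coefficients vanishes.

\medskip
{\it Step 3: The choice of $\xi$.} By \eqref{lk}, for each $k\ge2$,
\[
\ell_k=k+k(k-1)\xi^k+O(\xi^{k+1})\qquad(\xi\to0).
\]
So every nontrivial rational linear combination of $\ell_2-1,\ell_3-1,\ldots$ is a nonconstant holomorphic function of $\xi$. There are countably many such combinations, and each has at most countably many zeros. Choose $\xi\in(0,1/20)$ outside all these zeros. Then the exponents in \eqref{dirichlet} span an infinite-dimensional space over $\mathbb Q$. By Theorem \ref{ostrowski} with $s=-t$, the series $\mathcal P$ is not differentially algebraic.

\medskip
It remains to prove the assertion on grammars. Let $\partial$ be the formal derivative of a grammar whose rules are Laurent polynomials in $v_1,\ldots,v_k$. The map $f\mapsto{\rm Gen}(f)=\sum_n\partial^n(f)t^n/n!$ is a ring homomorphism, and ${\rm Gen}(f)'={\rm Gen}(\partial f)$. So ${\rm Gen}(f)$ and all its derivatives lie in the field generated by ${\rm Gen}(v_1),\ldots,{\rm Gen}(v_k)$, and ${\rm Gen}(f)$ is differentially algebraic. The same holds after values are assigned to the variables, or after multiplication by a factor independent of $t$. Hence $\mathcal P$ cannot arise in this way when an opposite pair is kept. This finishes the proof of Theorem \ref{dichotomy}. \qed

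\end{document}
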